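\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conventions}{Notation and Conventions}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\Lset}{\mathcal L}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ass}{Ass}\DeclareMathOperator{\Pic}{Pic}

\title{A dichotomy for sets of lengths of factorizations\\
in Noetherian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
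\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $R$ be a Noetherian local domain that is complete (or merely
analytically irreducible) or integrally closed. We prove that either $R$ is
tame, so that its sets of lengths are uniformly almost periodic, or every
finite non-empty set of integers greater than $1$ is a set of lengths in $R$.
An algebraic criterion decides between the two cases.

\section{Introduction}

Two opposite kinds of behaviour recur in the study of non-unique
factorization. In the ring of integers of a number field, sets of lengths are
almost periodic and have bounded gaps \cite{GHK}. In the ring $\Int(\Z)$ of
integer-valued polynomials, Frisch \cite{Fr} realized every finite non-empty
set of integers greater than $1$ as a set of lengths; see \cite{FNR,FW} for
other coefficient rings. Kainrath \cite{Ka1} had obtained the same conclusion
for Krull monoids with infinite class group and a prime divisor in every
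class. Dedekind domains in general show a great variety of intermediate
behaviour \cite{GZ2}. To determine algebraically which Noetherian domains have
the finiteness properties known from number fields is a long-term goal of the
theory \cite[Problem A]{GZ1}.

We show that there is no intermediate behaviour among complete Noetherian
local domains, whatever their dimension, characteristic or singularities. Such
a ring is either tame or has all the sets of lengths of $\Int(\Z)$, and we
determine which case occurs (Theorem~\ref{main} in section 5). The same holds
for analytically irreducible local domains and for arbitrary integrally closed
Noetherian local domains. For example, the Whitney umbrella
$\C[[x,y,z]]/(z^2-x^2y)$ is tame, while $\C[[x,y,z]]/(z^2-x^3)$ has every
possible set of lengths. A complete normal surface singularity over $\C$ is
tame exactly when it is rational.

The one-dimensional case is known \cite[Theorem 3.1.5]{GHK}, and there are
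finiteness theorems for Mori domains with finite class groups under conditions
on the conductor \cite{GH,Ka4}. Kainrath's realization theorem applies to many
finitely generated domains \cite{Ka2} (see also \cite{Ka3} for their
elasticity), and to normal local rings of complex varieties
\cite[Lemma 2.1]{BN}, because their classes contain prime divisors. In a
complete local ring, however, most classes may contain none
(Example~\ref{cone}).

Our proof overcomes this in two steps. We show that Kainrath's theorem remains
true if each class merely contains an effective divisor with a bounded number
of prime factors (Theorem~\ref{bounded}). We then prove that every normal
Noetherian local domain has this property (Theorem~\ref{moving}). The second
step plays the part of \cite[Lemma 6]{Fr}, where a polynomial is exchanged for
an irreducible one with the same arithmetical data.

\begin{conventions}
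The {\em set of lengths} $\Lset(y)$ of a non-zero non-unit $y$ of a domain $R$
consists of all $k$ such that $y$ is a product of $k$ irreducibles. We call
$R$ {\em full} if every finite non-empty subset of $\{2,3,\ldots\}$ occurs as
some $\Lset(y)$.

A Noetherian domain is {\em tame} if there is a constant $\omega$ such that an
irreducible element dividing a product of non-zero elements always divides a
subproduct of at most $\omega$ factors. It satisfies the {\em Structure
Theorem} if there are $d,M\ge1$ such that, in every set of lengths $L$,
consecutive elements differ by at most $M$, and $L$ agrees on
$[\min L+M,\max L-M]$ with a union of residue classes mod $d$.

Local rings are Noetherian, and local domains are assumed not to be fields.
{\em Normal} means integrally closed. A local domain is {\em analytically
irreducible} if its completion is a domain. Complete local domains and
excellent Henselian local domains are examples.
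\end{conventions}

\section{Review of divisors and zero-sum sequences}

This section fixes terminology and states the results that we quote.
Specialists need only look at Remark~\ref{facts}.

A {\em divisor} of a normal Noetherian domain $T$ is a formal $\Z$-linear
combination of primes of height one, and $\Cl(T)$ is the divisor class group.
For a non-zero ideal $I$ we put $\dv I=\sum_\q v_\q(I)\q$. If $D$ is an
effective divisor, $\|D\|$ denotes the sum of its coefficients. We abbreviate
$\|\dv y\|$ to $\|y\|$.

For a finitely generated torsion module $Q$ over a regular local ring $S$, let
$\ell(Q)$ be the sum of the lengths of $Q_\pi$ over all primes $\pi$ of height
one. If $T$ is a normal domain that contains $S$ and is finite over it, and
$0\ne s\in I\subseteq T$, then
\begin{equation}\label{len}
\ell(I/sT)=\sum_\q f_\q\,\bigl(v_\q(s)-v_\q(I)\bigr),\qquad
\ell(T/sT)=\|\Nm(s)\|,
\end{equation}
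where $f_\q\ge1$ is the residue degree and $\Nm\colon T\to S$ is the norm. If
$e_1,\ldots,e_r$ generate $T$ as an $S$-module, then $\Nm(\sum Y_ie_i)$ is a
polynomial over $S$. In particular, $\Nm$ is continuous.

A {\em sequence} over a subset $G_0$ of an abelian group is a finite family of
elements of $G_0$. For a zero-sum sequence $B$, let $\Lset(B)$ be the set of
all $k$ such that $B$ can be partitioned into $k$ minimal non-empty zero-sum
subsequences. In a Krull domain, $\Lset(y)$ is the set of lengths of the
sequence formed by the classes of the primes in $\dv y$.

\begin{remark}\label{facts}\leavevmode
\begin{enumerate}
\item[\rm(i)] {\rm(Kainrath \cite{Ka1}.)} Over an infinite abelian group, every
finite non-empty subset of $\{2,3,\ldots\}$ is $\Lset(B)$ for some zero-sum
sequence $B$.
\item[\rm(ii)] {\rm(Geroldinger and Kainrath \cite{GK}.)} A tame domain has
finite elasticity and finite catenary degree, and satisfies the Structure
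Theorem. In particular, it is not full.
\item[\rm(iii)] {\rm(\cite[\S32]{Na}.)} The integral closure of a complete
local domain is finite over it and is a complete local domain. The integral
closure of a local domain with reduced completion is finite over it.
\item[\rm(iv)] {\rm(Cohen; in characteristic $p$, Gabber
\cite[Exp.~VI, Th\'eor\`eme 2.1.1]{ILO}.)} A complete local domain is finite
over a complete regular local subring for which the extension of quotient
fields is separable.
\item[\rm(v)] {\rm(Pfister and Popescu \cite{PP}.)} Given a finite system of
polynomial equations over a complete local ring $(S,\m_S)$ and an integer $N$,
there is $\nu$ such that every solution modulo $\m_S^\nu$ is congruent modulo
$\m_S^N$ to an exact solution.
\item[\rm(vi)] {\rm(Hales and Jewett \cite{HJ}.)} Given a finite alphabet $A$
and a number of colours, there is $n$ such that every colouring of $A^n$ is
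constant on some line. A line consists of the words that have fixed letters
outside a non-empty set $I$ of positions and one common, variable letter in the
positions of $I$.
\end{enumerate}
\end{remark}

\section{Lemmata on sums of boundedly many classes}

Let $G_0$ be a subset of an abelian group $\Gamma$. We write $\Sigma_k(G_0)$
for the set of sums of at least one and at most $k$ elements of $G_0$,
repetitions being allowed.

\begin{definition}
We call $G_0$ {\em rich} if, for every finite non-empty
$L\subseteq\{2,3,\ldots\}$ and every $\nu$, there is a zero-sum sequence $B$
over $G_0$ with $\Lset(B)=L$ whose non-empty zero-sum subsequences all have at
least $\nu$ terms.

A sequence {\em avoids} $F\subseteq\Gamma$ if none of its non-empty proper
subsequences has its sum in $F$. Let $G_0^*$ be the set of all $g\in\Gamma$
such that, for every finite $F$, some non-empty sequence over $G_0$ has sum $g$
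and avoids $F$. Note that $G_0\subseteq G_0^*$.
\end{definition}

\begin{lemma}\label{inflate}
Let $H$ be an infinite subgroup of $\Gamma$, let $c\in\Gamma$ and $a\ge1$.
\begin{enumerate}
\item[\rm(i)] If $G_0^*$ is rich, then so is $G_0$.
\item[\rm(ii)] For $g\in ac+H$ and finite $F$, some sequence of exactly $a$
elements of $c+H$ has sum $g$ and avoids $F$.
\item[\rm(iii)] $H$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i). Let $B=(g_1,\ldots,g_m)$ be a zero-sum sequence over $G_0^*$. Choose
successively non-empty sequences $A_j$ over $G_0$ with sum $g_j$, such that
$A_j$ avoids the negatives of all subsums (including the empty one) of the
concatenation of $A_1,\ldots,A_{j-1}$ and $(g_{j+1},\ldots,g_m)$. Then every
zero-sum subsequence of $A_1\cdots A_m$ is a union of whole blocks $A_j$:
otherwise the last block that it meets without containing it gives a
contradiction. So the zero-sum subsequences of $A_1\cdots A_m$ correspond to
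those of $B$, and are no shorter.

Ad (ii). Choose $x_1,\ldots,x_{a-1}\in c+H$ in turn so that none of their
non-empty subsums lies in $F\cup(g-F)$. Each step excludes only finitely many
elements. Then put $x_a=g-x_1-\cdots-x_{a-1}$.

Ad (iii). Take $B$ from Remark~\ref{facts}(i) and apply the construction of
(i), using blocks of $\nu$ terms provided by (ii).
\end{proof}

\begin{lemma}\label{coset}
If $G_0$ contains a coset $c+H$ of an infinite subgroup $H$, and $-c$ is a sum
of elements of $G_0$, then $G_0$ is rich.
\end{lemma}

\begin{proof}
There are $h_1,\ldots,h_s\in G_0$ ($s\ge0$) and positive integers $a,a_i$ with
$ac+\sum a_ih_i\in H$. Choose them with $s$ minimal and then $a$ minimal. Call
a non-negative integer vector $(a',a_1',\ldots,a_s')$ a relation if
$a'c+\sum a_i'h_i\in H$.

We claim that every relation $w'$ is an integer multiple of
$w=(a,a_1,\ldots,a_s)$. Let $\lambda$ be maximal with
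$w''=w'-\lambda w\ge0$, and suppose that $w''\ne0$. If the first coordinate of
$w''$ is positive, then a multiple of $w''$ contradicts the minimality of $s$.
If it is zero, the same goes for $w-\mu w''$, where $\mu$ is maximal with
$w-\mu w''\ge0$. Hence $w'=\lambda w$, and $\lambda$ is an integer by the
minimality of $a$.

Put $h=\sum a_ih_i$. For a zero-sum sequence $B=(b_1,\ldots,b_m)$ over $H$, let
$B'$ consist of the $b_j-h\in ac+H$ and of $ma_i$ copies of each $h_i$. By
Lemma~\ref{inflate}(ii), $B'$ is a sequence over $G_0^*$. By the claim, its
zero-sum subsequences consist of the terms $b_j-h$ for $j\in J$ and $|J|a_i$
copies of each $h_i$, where $\sum_{j\in J}b_j=0$. Thus $\Lset(B')=\Lset(B)$,
and Lemma~\ref{inflate}(iii) and (i) finish the proof.
\end{proof}

\begin{theorem}\label{bounded}
Let $C$ be a coset of an infinite subgroup of $\Gamma$. If
$C\subseteq\Sigma_k(G_0)$ and $-C\subseteq\Sigma_l(G_0)$ for some $k$ and $l$,
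then $G_0$ is rich.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $\Gamma,G_0,C,l$ at once. The case $k=1$ is
Lemma~\ref{coset}. Let $k>1$ and $C=c+H$. If $3c+H\subseteq G_0^*$, then
Lemma~\ref{coset} and Lemma~\ref{inflate}(i) apply. So we may fix $g\in3c+H$
and a finite set $F$ such that no non-empty sequence over $G_0$ with sum $g$
avoids $F$.

For each $x\in C$ fix a non-empty sequence $A(x)$ over $G_0$ with sum $x$ and
at most $k$ terms. Given $(x_1,x_2)\in C\times C$, put $x_3=g-x_1-x_2\in C$.
Some non-empty proper subsequence of $A(x_1)A(x_2)A(x_3)$ has a sum $f\in F$.
Choose one, and let $J_i$ be its set of positions within $A(x_i)$. We colour
$(x_1,x_2)$ by $f$, the three sets $J_i$ and the lengths of the three sequences
$A(x_i)$. There are finitely many colours.

If the orders of the elements of $H$ are unbounded or infinite, let $V=\Z$.
Otherwise $H$ contains a vector space $V$ of countably infinite dimension over
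some $\mathbb F_p$. For $\emptyset\ne I\subseteq\{1,\ldots,n\}$, let
$\delta_I\colon V\to V^n$ put its argument in the positions of $I$ and zero
elsewhere. For every $n$ and every finite $W\subseteq V$ there is a
homomorphism $\theta\colon V^n\to H$ such that all $\theta\delta_I$ are
injective on $W$. Indeed, in the first case take $\theta(z)=(\sum z_i)y$ with
$y$ of sufficiently large order, and in the second take $\theta$ injective.

Give $(u,v)\in W^n\times W^n=(W\times W)^n$ the colour of
$(c+\theta u,c+\theta v)$. By Remark~\ref{facts}(vi), for suitable $n$ we
obtain $a_1,a_2\in C$ and a homomorphism $\iota\colon V\to H$, injective on
$W$, such that the colour is constant on $(a_1+\iota W)\times(a_2+\iota W)$.

Let $W$ run through an increasing sequence of finite sets with union $V$, and
pass to the corresponding ultrapowers $\Gamma',G_0',C',H'$ for a non-principal
ultrafilter. The map $A$ and the colouring extend to the ultrapowers. We obtain
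$a_1,a_2\in C'$ and an injective homomorphism $\iota\colon V\to H'$ such that
the colour is constant on $(a_1+\iota V)\times(a_2+\iota V)$. A sequence over
$G_0'$ has the same zero-sum index sets as almost all of its components. Hence
it suffices to prove that $G_0'$ is rich.

Put $a_3=g-a_1-a_2$. For $x\in a_i+\iota V$, let $f_i(x)$ be the sum of the
terms of $A(x)$ in the positions $J_i$. Then
\[
f_1(a_1+\iota u)+f_2(a_2+\iota v)+f_3(a_3-\iota u-\iota v)=f
\qquad(u,v\in V).
\]
Put $\alpha_i(u)=f_i(a_i+\iota u)-f_i(a_i)$ for $i=1,2$, and
$\alpha_3(u)=f_3(a_3)-f_3(a_3-\iota u)$. Then
$\alpha_1(u)+\alpha_2(v)=\alpha_3(u+v)$, so the three maps are one and the same
homomorphism $\alpha$.

If some $J_i$ is empty, then $\alpha=0$. If some $J_i$ comprises all positions,
then $\alpha=\iota\ne0$. Since the subsequence was non-empty and proper, some
$J_i$ must therefore be non-empty and proper. For this $i$, every $A(x)$ with
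$x\in a_i+\iota V$ splits into two non-empty parts. Their sums run through a
coset of $\alpha(V)$ and a coset of $(\iota-\alpha)(V)$, respectively. As
$\iota(V)$ is infinite, one of these cosets, say $C''$, is infinite. We have
$C''\subseteq\Sigma_{k-1}(G_0')$. Also $-C''\subseteq\Sigma_{k+l}(G_0')$,
because the negative of the sum of one part is $-x$ plus the sum of the other
part. By induction, $G_0'$ is rich.
\end{proof}

\begin{corollary}
A Krull domain with infinite class group is full if, for some $b$, every class
contains an effective divisor $D$ with $\|D\|\le b$.
\end{corollary}

\begin{proof}
Let $G_0$ be the set of classes of primes. The whole class group lies in
$\Sigma_{2b}(G_0)$.
\end{proof}

\section{Constructing divisors with few prime factors}

An example shows why we cannot hope for a single prime.

\begin{example}\label{cone}
Not every divisor class of $T=\C[[x,y,z]]/(x^4+y^4+z^4)$ contains a prime.
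\end{example}

\begin{proof}
Blowing up the maximal ideal resolves the singularity, and the exceptional
curve $Y$ is a smooth plane quartic. Intersection with $Y$ gives a surjection
$\Cl(T)\to\Pic(Y)/\langle\mathcal O(1)\rangle$. Since $T$ is complete, the
strict transform of a prime divisor meets $Y$ in only one point. The multiples
of points form countably many curves, which cannot cover the three-dimensional
Jacobian of $Y$.
\end{proof}

\begin{lemma}\label{irred}
In a regular local ring $S$ of dimension $d\ge2$, every ideal $J$ that lies in
no prime of height at most one contains an irreducible element.
\end{lemma}

\begin{proof}
Let $d=2$ and $\m_S=(x,y)$. For large $n$, $J$ contains $x^n+y^{n+1}$. Give $x$
and $y$ the weights $n+1$ and $n$. The associated graded ring is a polynomial
ring over $S/\m_S$, in which the initial form $X^n+Y^{n+1}$ is irreducible. So
$x^n+y^{n+1}$ is irreducible.

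For $d\ge3$, choose $x\in\m_S\setminus\m_S^2$ outside the finitely many primes
of height two that contain $J$. By induction, some element of $J$ has an
irreducible image in $S/xS$. As $S$ is local, this element is irreducible.
\end{proof}

\begin{lemma}\label{lattice}
Let $S$ be a regular local ring of dimension $d\ge1$ with quotient field $K$,
let $E$ be a finite product of finite separable extensions of $K$, and let
$\Lambda\subseteq E$ be a finite $S$-algebra with $K\Lambda=E$. There is $b$
such that every finitely generated $\Lambda$-module $M\subseteq E$ with $KM=E$
contains some $s\in E^\times$ with $\ell(M/s\Lambda)\le b$.
\end{lemma}

\begin{proof}
Let $d=1$. The integral closure $\tilde\Lambda$ of $S$ in $E$ is finite over
$S$ and is a product of principal ideal domains. Write
$M\tilde\Lambda=u\tilde\Lambda$, and fix $0\ne c\in S$ with
$c\tilde\Lambda\subseteq\Lambda$. Then $cu\in M$ and
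$\ell(M/cu\Lambda)\le\ell(\tilde\Lambda/c\Lambda)$.

Let $d\ge2$. The reflexive hulls $\Lambda^{**}$ and $M^{**}$ over $S$ agree
with $\Lambda$ and $M$ at all primes of height one. By Lemma~\ref{irred}, there
is an irreducible $t\in S$ with $tM^{**}\subseteq M$. For $s\in M^{**}$ we then
have $ts\in M$ and
$\ell(M/ts\Lambda)=\ell(M^{**}/s\Lambda^{**})+\dim_KE$. So we may assume that
$\Lambda$ and $M$ are reflexive.

Fix a $K$-basis of $E$ in $\Lambda$ and an element $x\in\m_S\setminus\m_S^2$
not dividing its discriminant. Such an $x$ exists, since for regular parameters
$x_1,x_2$ the primes $x_1+x_2^n$ are pairwise non-associated. Then
$\Lambda_{(x)}$ is \'etale over $S_{(x)}$ and is a product of principal ideal
domains. Hence $M_{(x)}$ is free of rank one over it. By reflexivity,
$\Lambda'=\Lambda/x\Lambda$ and $M'=M/xM$ are torsion-free over $S'=S/xS$. The
induction hypothesis thus yields $s'\in M'$ that generates
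$M_{(x)}/xM_{(x)}$ and satisfies $\ell(M'/s'\Lambda')\le b'$, where $b'$ is
independent of $M$.

Lift $s'$ to $s\in M$. By Nakayama's lemma $s$ generates $M_{(x)}$, so
$s\in E^\times$. Choose $D\in S$ such that $v_\pi(D)$ is the length of
$(M/s\Lambda)_\pi$ for every $\pi$ of height one. Then $x\nmid D$. Let
$\mathfrak P\ni x$ be a prime of height two. The reflexive modules
$\Lambda_{\mathfrak P}$ and $M_{\mathfrak P}$ are free over $S_{\mathfrak P}$,
and $D$ is, up to a unit, the determinant of
$s\colon\Lambda_{\mathfrak P}\to M_{\mathfrak P}$. Reducing mod $x$, we see
that the image $D'$ of $D$ in $S'$ has valuation at $\mathfrak P/(x)$ equal to
the length of $(M'/s'\Lambda')_{\mathfrak P}$. Thus $\|D'\|\le b'$. Every prime
factor of $D$ remains a non-unit in $S'$, so
$\ell(M/s\Lambda)=\|D\|\le\|D'\|\le b'$.
\end{proof}

\begin{theorem}\label{moving}
Let $(T,\n)$ be a normal local domain and $0\ne c\in T$. There is $b$ with the
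following property. For every non-zero ideal $I$ there are $s\in cI$ and $\nu$
such that all $s'\in I$ with $s'\equiv s$ mod $\n^\nu$ are non-zero and satisfy
$\|\dv s'-\dv I\|\le b$.
\end{theorem}

\begin{proof}
Let $P_1,\ldots,P_r$ be the minimal primes of the completion $\widehat T$, and
let $T_j$ be the integral closure of $\widehat T/P_j$. By flatness, $T$ embeds
in each $T_j$. Choose $S_j\subseteq T_j$ by Remark~\ref{facts}(iii) and (iv),
and let $\ell_j$ and $\Nm_j$ refer to $S_j$.

For $0\ne y\in I$ we have
\begin{equation}\label{count}
\|\dv y-\dv I\|\le\sum_j\ell_j(IT_j/yT_j).
\end{equation}
Indeed, if $\q$ is a prime of height one in $T$, a minimal prime over
$\q\widehat T$ has height one and contracts to $\q$. It properly contains some
$P_j$, and so lies under a prime $Q$ of height one in $T_j$. The restriction of
$v_Q$ is a positive integer multiple of $v_\q$. Now (\ref{count}) follows from
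(\ref{len}).

Next, let $0\ne f\in S_j$. We claim that all $f'$ sufficiently close to $f$ are
non-zero and satisfy $\|f'\|\le\|f\|$. Let $x_1,\ldots,x_d$ generate the
maximal ideal of $S_j$. The equation
\[
f=\prod_{i=0}^{\|f\|}\Bigl(\sum_{k=1}^dx_kY_{ik}\Bigr)
\]
has no solution in $S_j$. By Remark~\ref{facts}(v), it has none modulo some
power of the maximal ideal. This proves the claim.

Fix a non-zero-divisor $c'$ of $\widehat T_{\rm red}$ with
$c'\prod_jT_j\subseteq\widehat T_{\rm red}$. By Lemma~\ref{lattice} there are
non-zero $s_j\in IT_j$ with $\ell_j(IT_j/s_jT_j)\le b_j$, where $b_j$ is
independent of $I$. The element $c'(s_1,\ldots,s_r)$ lies in
$I\widehat T_{\rm red}$, so it is a limit of images of elements of $I$. We can
therefore choose $s\in cI$ and $\nu$ such that every $s'\equiv s$ mod $\n^\nu$
is as close as we please to $cc's_j$ in each $T_j$.

By the claim and the continuity of the norm, we may arrange that $s'\ne0$ and
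$\|\Nm_j(s')\|\le\|\Nm_j(cc's_j)\|$. For $s'\in I$, subtracting
$\ell_j(T_j/IT_j)$ from both sides and using (\ref{len}) gives
\[
\ell_j(IT_j/s'T_j)\le\ell_j(IT_j/cc's_jT_j)\le b_j+\ell_j(T_j/cc'T_j).
\]
Summing over $j$ and applying (\ref{count}) completes the proof.
\end{proof}

\begin{corollary}
In a normal local domain, every divisor class contains an effective divisor
whose number of prime factors is bounded independently of the class. The
domain, and each of its localizations, is full if its class group is infinite.
\end{corollary}

\begin{proof}
Every class is that of $-\dv I$ for some ideal $I$. The bound passes to
localizations, and the Corollary of Theorem~\ref{bounded} applies.
\end{proof}

We also need a weak form of the theorem of Izumi and Rees \cite{Re}, which
follows from the same tools.

\begin{lemma}\label{deep}
Let $(T,\n)$ be a normal, analytically irreducible local domain. For every $N$
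there is $\nu$ such that all non-zero $y\in T$ with $\|y\|\ge\nu$ lie in
$\n^N$.
\end{lemma}

\begin{proof}
In the preceding proof we now have $r=1$; write $S=S_1$. By the Artin--Rees
lemma, $\m_S^{N'}T_1\cap\widehat T\subseteq\n^N\widehat T$ for some $N'$. Let
$e_i$ generate $T_1$ over $S$. All solutions of $\Nm_1(\sum Y_ie_i)=0$ in $S$
satisfy $\sum Y_ie_i=0$. By Remark~\ref{facts}(v), there is $\nu$ such that
$\Nm_1(y)\in\m_S^\nu$ implies $y\in\m_S^{N'}T_1$. If $\|y\|\ge\nu$, then
$\|\Nm_1(y)\|\ge\nu$ by (\ref{count}) and (\ref{len}), so
$\Nm_1(y)\in\m_S^\nu$. Hence $y\in\n^N\widehat T\cap T=\n^N$.
\end{proof}

\section{No third kind of local domain}

From now on, $(R,\m)$ is a local domain that is normal or analytically
irreducible, and $T$ is its integral closure. Then $T$ is finite over $R$. If
$\widehat R$ is a domain, so is $\widehat T=T\otimes_R\widehat R$, being a
subring of the quotient field of $\widehat R$. In either case $T$ is local. Let
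$\n$ be its maximal ideal.

Put $P=\Ass_R(T/R)\setminus\{\m\}$, a finite set. For $\Omega\subseteq P$, let
$U_\Omega$ be the set of non-zero elements of $R$ outside all members of
$\Omega$, and let $R_\Omega$, $T_\Omega$ be the localizations at $U_\Omega$. A
divisor of $T$ is {\em prime to $\Omega$} if each of its primes meets
$U_\Omega$. Define
\[
\Gamma_\Omega=\{\text{divisors prime to }\Omega\}/\dv(R_\Omega^\times),
\qquad E_\Omega=T_\Omega^\times/R_\Omega^\times T^\times .
\]
These are analogues of the class groups of regular elements in
\cite[\S\S2.10--2.11]{GHK}. We have $\Gamma_\emptyset=\Cl(T)$, and there is an
exact sequence
\begin{equation}\label{exact}
0\to E_\Omega\to\Gamma_\Omega\to\Cl(T).
\end{equation}

\begin{lemma}\label{primary}\leavevmode
\begin{enumerate}
\item[\rm(i)] There is $N\ge1$ such that every $y\in\n^N$ that lies in $R_\p$
for all $\p\in P$ belongs to $R$.
\item[\rm(ii)] If $\|u\|$, computed in $T$, is bounded on the irreducible
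elements $u$ of $R$, then $R$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a primary decomposition $R=\bigcap M_\p$ of the submodule $R\subseteq T$,
indexed by $\Ass(T/R)$. For some $e\ge1$, $\p^eT\subseteq M_\p$ for all $\p$,
and elements of $R\setminus\p$ act injectively on $T/M_\p$.

Ad (i). Choose $N$ with $\n^N\subseteq\m^eT$, and note that
$T\cap R_\p\subseteq M_\p$.

Ad (ii). Let $u$ divide $a_1\cdots a_k$ in $R$. In $T$, it divides a subproduct
$a$ of at most $\|u\|$ factors. The element $a/u\in T$ is multiplied into $R$
by the product of the remaining factors. For each $\p\in\Ass(T/R)$, select $e$
of the remaining factors that lie in $\p$, or all that lie in $\p$ if there are
fewer. Their product multiplies $a/u$ into $M_\p$. Hence $u$ divides, in $R$, a
subproduct of at most $\|u\|+e\,|\Ass(T/R)|$ factors.
\end{proof}

\begin{lemma}\label{few}
There is $b$ such that, for every $\Omega\subseteq P$, every class of
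$\Gamma_\Omega$ contains an effective divisor $D$ with $\|D\|\le b$.
\end{lemma}

\begin{proof}
After subtracting the divisor of a suitable element of $U_\Omega$, we may
represent the class by $-D_0$, with $D_0$ effective and prime to $\Omega$. The
ideal $I$ of all $y\in T$ with $\dv y\ge D_0$, together with $0$, contains some
$a\in U_\Omega$. Fix $0\ne c\in R$ with $cT\subseteq R$, and take
$s\in cI\subseteq I\cap R$ and $\nu$ from Theorem~\ref{moving}. Choose
$z\in\m\cap U_\Omega$. For $n<n'$, the difference $z^na-z^{n'}a$ is $z^na$
times a unit. So each member of $\Omega$ contains $s+z^na$ for at most one $n$.
For large $n$ we thus have $s+z^na\in U_\Omega$, and $D=\dv(s+z^na)-D_0$ is as
required.
\end{proof}

Let $\mathcal N$ be the set of non-maximal primes $\p$ for which $R_\p$ is not
normal, and let $\kappa(\p)$ denote the residue field at $\p$. The algebraic
criterion consists of three conditions.
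\begin{enumerate}
\item[(A)] $\Cl(T)$ is finite.
\item[(B)] For every $\p\in\mathcal N$, $\dim R/\p=1$, and $T_\p$ is local with
maximal ideal $\p R_\p$.
\item[(C)] With $\bar\p$ the prime of $T$ over $\p$, the map
$T^\times\to\prod_{\p\in\mathcal N}\kappa(\bar\p)^\times/\kappa(\p)^\times$ has
finite cokernel.
\end{enumerate}
For normal $R$, (B) and (C) are vacuous.

\begin{lemma}\label{curves}
$E_P$ is finite if and only if {\rm(B)} and {\rm(C)} hold. In that case
$P=\mathcal N$ and all $E_\Omega$ are finite.
\end{lemma}

\begin{proof}
Suppose that (B) holds. Then $\mathcal N$ consists of minimal primes of the
support of $T/R$, so $\mathcal N=P$. For $\emptyset\ne\Omega\subseteq P$, an
element of $T_\Omega$ lies in $R_\Omega=\bigcap_{\p\in\Omega}R_\p$ exactly when
its residues lie in the fields $\kappa(\p)$. By the Chinese Remainder Theorem,
$E_\Omega$ is the cokernel of
$T^\times\to\prod_{\p\in\Omega}\kappa(\bar\p)^\times/\kappa(\p)^\times$, and so
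is a quotient of $E_P$. Also $E_\emptyset$ is trivial. It remains to deduce (B)
from the finiteness of $E_P$.

Let $E_P$ be finite, $\p\in P$ and $\kappa=\kappa(\p)$. For
$z\in\m\cap U_P$ and $\theta\in\n$, put $u_n=z^n+\theta$. A prime of $T$ that
does not contain $z$ contains at most one $u_n$. In particular,
$u_n\in T_P^\times$ for almost all $n$. Fix a discrete valuation $v$ of
$\kappa$ dominating $R/\p$. For $\bar\p$ over $\p$, every extension of $v$ to
$\kappa(\bar\p)$ is non-negative on $T$ and therefore zero on $T^\times$.

\smallskip
{\em Step 1: $\dim R/\p=1$.}
Since $T_\p\ne R_\p$, Nakayama's lemma gives an element of $T$ whose image in
$T\otimes\kappa$ is not in $\kappa$. Multiplying it by an element of
$\m\setminus\p$, we get such an element $\theta\in\n$. Let $w_1,\ldots,w_k$
represent the classes of $E_P$. Choose $h\in R\setminus\p$ such that all $w_i$
are units of $T[1/h]$, and such that $\Lambda=(T/\p T)[1/h]$ is free over
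$R_1=(R/\p)[1/h]$ with a basis containing $1$ and $\theta$.

If $u_n\in T_P^\times$, its image in $\Lambda$ is $r\lambda$ with
$r\in\kappa^\times$ and $\lambda\in\Lambda^\times$. Both $u_n$ and $\lambda$
are unimodular vectors of the free module $\Lambda$. Hence $r\in R_1^\times$,
and $u_n\in\Lambda^\times$.

Suppose that $\dim R/\p\ge2$, and let $\bar\p$ lie over $\p$. The finitely many
primes of height one of $T/\bar\p$ that contain $h$ are not maximal, so we can
choose $z$ outside them. For large $n$, $u_n$ lies outside them too. But $u_n$
is a non-unit of $T/\bar\p$, so by the principal ideal theorem it lies in some
prime of height one. It therefore remains a non-unit in $(T/\bar\p)[1/h]$,
which is a quotient of $\Lambda$. This is a contradiction.

Step 1 shows that $P=\mathcal N$, and that $T_\p/R_\p$ has finite length.

\smallskip
{\em Step 2: only one prime of $T$ lies over $\p$.}
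Suppose that $\bar\p_1\ne\bar\p_2$ do, and let $v_1,v_2$ extend $v$ to their
residue fields. Then $v_1-v_2$ defines a homomorphism $E_P\to\mathbb Q$, which
must vanish. But for $\theta\in\bar\p_1\setminus\bar\p_2$ and large $n$, its
value at $u_n$ is $nv(z)-v_2(\theta)\ne0$.

\smallskip
{\em Step 3: the maximal ideal $J$ of $T_\p$ lies in $R_\p$.}
Otherwise there is $i\ge1$ with $J^{i+1}\subseteq R_\p$ and
$J^i\not\subseteq R_\p$. Choose $\theta\in(J^i\cap T)\setminus R_\p$. In
$T_\p/R_\p$ it spans a one-dimensional $\kappa$-vector space. The set
$\mathfrak a$ of all $\gamma\in\kappa$ for which $\gamma\theta$ lies in the
image of $T$ is a finitely generated $R/\p$-module. So $v$ is bounded below on
$\mathfrak a$.

Some $u_{n_0}$ has the same class in $E_P$ as infinitely many $u_n$ with
$n>n_0$. Put $c_n=z^{-n}-z^{-n_0}$. Then
$z^{n_0-n}u_n/u_{n_0}\equiv1+c_n\theta$ mod $J^{i+1}$. Hence, for these $n$,
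there are $\varepsilon\in T^\times$ and $r\in R_\p^\times$ with
\[
\varepsilon\equiv r(1+c_n\theta)\pmod{J^{i+1}}.
\]
Reduction mod $J$ gives $v(r)=0$. Reduction mod $R_\p$ shows that the residue
of $rc_n$ lies in $\mathfrak a$. But $v(rc_n)=-nv(z)$ is not bounded below.
This contradiction proves $J\subseteq R_\p$, that is, $J=\p R_\p$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Noetherian local domain that is analytically irreducible or
normal. If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, then $R$ is tame. Otherwise
every finite non-empty set of integers greater than $1$ is a set of lengths in
$R$.
\end{theorem}

\begin{proof}
By (\ref{exact}) and Lemma~\ref{curves}, the three conditions hold if and only
if all groups $\Gamma_\Omega$ are finite. Let $N$ be as in
Lemma~\ref{primary}(i).

\smallskip
{\em Suppose that all $\Gamma_\Omega$ are finite.}
By the type of a prime divisor $\q$ we mean the set of all $\p\in P$ with
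$\q\not\subseteq\bar\p$. A prime of type $\Omega$ is prime to $\Omega$. Let
$0\ne u\in R$ satisfy $\|u\|\ge2N\sum_\Omega|\Gamma_\Omega|$. For some
$\Omega$, at least $2N|\Gamma_\Omega|$ of the primes in $\dv u$, counted with
multiplicity, have type $\Omega$. Any $|\Gamma_\Omega|$ elements of
$\Gamma_\Omega$ contain a non-empty zero-sum subsequence. So there are
$y_1,\ldots,y_{2N}\in\n\cap R_\Omega^\times$ whose product divides $u$ in $T$,
and each of which lies in $\bar\p$ for all $\p\in P\setminus\Omega$.

Put $y=y_1\cdots y_N$. Both $y$ and $u/y$ lie in $\n^N$. They lie in $R_\p$ for
$\p\in\Omega$, because $y\in R_\Omega^\times$. For $\p\in P\setminus\Omega$
they lie in $\bar\p$, which is contained in $R_\p$ by (B). Hence both are
non-units of $R$, and $u$ is reducible. By Lemma~\ref{primary}(ii), $R$ is
tame.

\smallskip
{\em Suppose that some $\Gamma_\Omega$ is infinite.}
Choose $\Omega$ maximal with this property. If $\Omega\ne P$, then $\Gamma_P$
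is finite, so (B) holds. Let $X$ be the set of prime divisors that are prime to
$\Omega$ and contained in $\bar\p$ for every $\p\in P\setminus\Omega$. Let
$G_0\subseteq\Gamma_\Omega$ be the set of their classes. Any other prime
divisor that is prime to $\Omega$ is prime to $\Omega\cup\{\p\}$ for some
$\p\in P\setminus\Omega$. Its class therefore lies in the finite subgroup
$\Phi\subseteq\Gamma_\Omega$ generated by the images of the groups
$\Gamma_{\Omega\cup\{\p\}}$.

By Lemma~\ref{few}, every element of $\Gamma_\Omega$ is the sum of an element
of $\Phi$ and at most $b$ elements of $G_0$. Let $H$ be the monoid generated by
$G_0$. For $g\in H$ we have $-g\in H+\Phi$, so $-|\Phi|g\in H$, and thus
$-g\in H$. Therefore $H$ is a subgroup of finite index, and is infinite. Each
element of $H$ is the sum of at most $b$ elements of $G_0$ and an element of
the finite set $H\cap\Phi$. Hence $H\subseteq\Sigma_k(G_0)$ for some $k$, and
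$G_0$ is rich by Theorem~\ref{bounded}.

There is $\nu$ such that every $y\in R_\Omega^\times$ whose divisor is a sum of
at least $\nu$ primes from $X$ belongs to $R$. This is clear if $R=T$.
Otherwise $T$ is analytically irreducible, and Lemma~\ref{deep} gives $\nu$
such that $y\in\n^N$. Moreover, $y\in R_\p$ for $\p\in\Omega$, and
$y\in\bar\p\subseteq R_\p$ for $\p\in P\setminus\Omega$. So $y\in R$ by
Lemma~\ref{primary}(i).

Given $L$, take a zero-sum sequence $B$ over $G_0$ with $\Lset(B)=L$ whose
non-empty zero-sum subsequences have at least $\nu$ terms. Choose a prime from
$X$ in the class of each term, and choose $y\in R_\Omega^\times$ whose divisor
is the sum of these primes. Then $y\in R\cap R_\Omega^\times=U_\Omega$.

Every divisor of $y$ in $R$ lies in $U_\Omega$. So a decomposition of $y$ into
non-units of $R$ yields a partition of $B$ into non-empty zero-sum
subsequences. Conversely, such a partition yields a decomposition of $y$ into
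elements of $R_\Omega^\times$ with the corresponding divisors, and by the
choice of $\nu$ these are non-units of $R$. The same argument applies to each
factor. Irreducible factors thus correspond to minimal zero-sum subsequences,
and $\Lset(y)=L$.
\end{proof}

Together with Remark~\ref{facts}(ii), this shows that the usual finiteness
properties all coincide.

\begin{corollary}
For $R$ as in Theorem~\ref{main}, the following are equivalent: $R$ is tame;
its elasticity is finite; its catenary degree is finite; the gaps in its sets
of lengths are bounded; it satisfies the Structure Theorem; it is not full;
{\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{corollary}

\begin{corollary}
A complete normal local domain of dimension two with algebraically closed
residue field is tame if its singularity is rational, and full otherwise.
\end{corollary}

\begin{proof}
By Lipman \cite[Theorem 17.4]{Li}, rationality is equivalent to (A).
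\end{proof}

\begin{corollary}
A complete Cohen--Macaulay local domain of dimension at least three that is not
normal is full.
\end{corollary}

\begin{proof}
By Serre's criterion, $\mathcal N$ contains a prime of height one, so (B)
fails.
\end{proof}

The two surfaces of the introduction have regular integral closures. The
Whitney umbrella is $\C[[u^2]]+v\,\C[[u,v]]$. It satisfies (B), and the
cokernel in (C) is $\C((u))^\times/\C((u^2))^\times\C[[u]]^\times\cong\Z/2\Z$.
So it is tame. The surface $z^2=x^3$ is $\C[[t^2,t^3,y]]$. It violates (B),
because $t\notin R_\p$ for $\p=(t^2,t^3)$. So it is full.

\begin{rem}
The hypothesis of Theorem~\ref{main} cannot be dropped. Let $T$ be the
semilocalization of $\C[t]$ at $t$ and $t-1$, and let $R=\C+t(t-1)T$ be the
local ring of a node. An element with valuations $a,b\ge2$ at the two primes
has the set of lengths $\{2,\ldots,\min(a,b)\}$, and all other non-zero
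non-units are irreducible. Hence $R$ is neither tame nor full. We do not know
whether an arbitrary Noetherian local domain must be full as soon as the gaps
in its sets of lengths are unbounded.
\end{rem}

\end{document}
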